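\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Eu}{\operatorname{Eu}}
\newcommand{\gr}{\operatorname{gr}}
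\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title{\'Etale equivariant slices for symplectic cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schedler showed that the formal neighborhood of a free
$\bC^\times$-orbit in a symplectic singularity is the product of a
leaf and a slice, provided that the slice carries a suitable
$\bC^\times$-action.

We prove that on a symplectic cone the Darboux-Weinstein decomposition
is algebraic. At every point, the cone is \'etale locally Poisson
isomorphic to the product of a symplectic vector space and a conical
slice. We deduce a $\bC^\times$-equivariant \'etale normal form along
every punctured line, with any stabilizer, and we determine exactly
when it is a product. For a free orbit this is automatic if the
symplectic form has even weight, and can fail if the weight is odd.
The \'etale neighborhoods are constructed as spaces of twistor lines.
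\end{abstract}

\section{Introduction}

A \emph{symplectic singularity} \cite{Be} is a normal variety $X$ with
a symplectic form $\omega$ on its smooth locus which extends to a
regular form on a resolution. It is \emph{conical} if it is affine and
has a contracting $\bC^\times$-action for which $\omega$ has weight
$k>0$, so that the Poisson bracket has degree $-k$. Such varieties are
usually studied by induction on their symplectic leaves. The inductive
step is the Darboux-Weinstein theorem \cite{We,Ka}, which splits the
formal neighborhood of a point $y$ of a leaf $Y$ into $\hat Y_y$ and a
transverse slice.

The main theorem of \cite{Sch} makes this splitting equivariant.
Assume that $y$ has trivial stabilizer. Then, for given $k$, the formal
neighborhood $\hat X_{\bC^\times\cdot y}$ is determined by the slice
and by $\dim X$. If moreover the slice has a $\bC^\times$-action for
which its bracket has degree $-k$, then $\hat X_{\bC^\times\cdot y}$ is
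the product of $\hat Y_{\bC^\times\cdot y}$ and the slice. For linear
quotients and for hypertoric varieties, explicit computations in
\cite{Sch} give \'etale or Zariski local decompositions.

Slices are now much better understood. Kaledin's conjecture that they
are formally conical was proved by Namikawa and Odaka \cite{NO} under
a smoothability hypothesis, and by Xu and Zhuang \cite{XZ} in general.
Odaka \cite{Od} showed that the resulting cones are hyperk\"ahler. The
splitting and the conical structure also exist in the analytic
topology \cite{KS,XZ}; see \cite{Ma} for hyperk\"ahler quotients.

These results do not give algebraic Poisson maps. Artin approximation
turns a formal isomorphism into an \'etale one, but it loses the
bracket, since preserving a two-form is a differential equation. In
fact the \'etale Darboux theorem is false for general symplectic
varieties. If $dx\wedge dy/xy$ became exact on a variety \'etale over
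$(\bC^\times)^2$, then, taking traces, it would be exact on a Zariski
open set, where it has a nonzero period on a small torus. We show that
for cones there is no such obstruction, at any point of any leaf.

To state the result, let $C_y$ be the \emph{canonical cone} of $X$ at
$y$, recalled in \S\ref{s:cones}. It is a conical symplectic
singularity with bracket of degree $-2$, it depends functorially on
$\hat X_y$, and it splits as $C_y=V\times S$, where $V\cong T_yY$ and
the bracket of $S$ vanishes at the vertex. We write $\kappa$ for its
contracting action. We call two $\bC^\times$-Poisson varieties with
marked orbits \emph{\'etale equivalent} if a third one maps to both by
equivariant \'etale Poisson maps which restrict to isomorphisms of the
marked orbits. Their formal neighborhoods of these orbits are then
isomorphic.

\begin{theorem}\label{t:main}
Let $X$ be a conical symplectic singularity with bracket of degree
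$-k$. Let $y$ be any point other than the vertex, $Y$ its leaf,
$\mu_\ell\subset\bC^\times$ its stabilizer, and $C_y=V\times S$.
\begin{enumerate}
\item[(i)] There are $\mu_\ell$-equivariant \'etale Poisson maps of
pointed varieties
\[
(X,y)\longleftarrow (U,s)\longrightarrow (V\times S,0).
\]
\item[(ii)] There is a $\mu_\ell$-stable symplectic splitting
$V=\bA^2\times V'$, with weights $0$ and $k$ on $\bA^2$, such that
$(X,\bC^\times\cdot y)$ is \'etale equivalent to
\begin{equation}\label{e:model}
N=\bC^\times\times_{\mu_\ell}(\bA^1\times V'\times S),\qquad
\omega_N=d\bigl(t^k(du+\theta)\bigr),
\end{equation}
with the orbit of the origin marked. Here $t,u$ are the coordinates on
$\bC^\times$ and $\bA^1$, the group $\mu_\ell$ acts on $\bA^1$ with
weight $k$, and $\theta=\frac12 i_{\Eu_\kappa}\omega$ on $V'\times S$.
The numbers $k,\ell$ and the cone $C_y$ with its $\mu_\ell$-action are
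complete invariants, both for \'etale equivalence and for isomorphism
of formal neighborhoods.
\item[(iii)] The following are equivalent.
\begin{enumerate}
\item[(a)] $\hat X_{\bC^\times\cdot y}\cong
\hat Y_{\bC^\times\cdot y}\times S'$ as formal $\bC^\times$-Poisson
schemes, for some $S'$.
\item[(b)] $(X,\bC^\times\cdot y)$ is \'etale equivalent to
$(Y\times S,\bC^\times\cdot(y,0))$, for some $\bC^\times$-action on $S$.
\item[(c)] The action of $\mu_\ell$ on $S$ extends to an action of
$\bC^\times$ which commutes with $\kappa$ and gives the bracket degree
$-k$.
\item[(d)] With $\gamma=e^{2\pi i/\ell}\in\mu_\ell$, the element
$\gamma\circ\kappa(e^{-\pi ik/\ell})$ lies in the identity component of
the group $G$ of graded Poisson automorphisms of $S$.
\end{enumerate}
\item[(iv)] Suppose that $k$ is even, and let $\bC^\times$ act on $S$
by $\kappa^{k/2}$. Then a pointed $\bC^\times$-Poisson variety maps to
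both $(X,y)$ and $(Y\times S,(y,0))$ by equivariant \'etale Poisson
maps. If $\ell=1$, this is an \'etale equivalence.
\end{enumerate}
If $X$ is any symplectic singularity with a $\bC^\times$-action giving
its bracket degree $-k\ne0$, and $y$ is not a fixed point, then
(i)--(iii) hold with formal neighborhoods in place of \'etale ones.
\end{theorem}

One can always make $k$ even by squaring the action. So (iv) is an
algebraic equivariant product decomposition with no hypothesis on the
slice or on the stabilizer. The examples in \S\ref{s:flq} show that
the conditions in (iii) can fail for $k=\ell=1$, and that ``\'etale''
cannot be replaced by ``Zariski'' in (i).

The formal statements follow fairly directly from \cite{XZ,Od} and the
integrality of the canonical grading; compare the splitting theorem
for homogeneous Poisson manifolds in \cite{DLM}. The main new point is
algebraicity. We do not decide the following.

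\begin{question}
Do the conditions in (iii) always hold when $\ell=1$ and $X$ has a
symplectic resolution? Do the \'etale statements hold for
noncontracting actions with $k\neq0$?
\end{question}

\subsection{The idea of the proof}

The twistor space of the hyperk\"ahler cone $X$ is an algebraic bundle
over $\bP^1$ with fiber $X$, and its symplectic form takes values in
$\cO(2)$. The point $y$ determines a section. A weighted affine blowup
at the point of this section over $\infty$ replaces that fiber by a
cone, and removes the twist from the symplectic form. We show that the
formal neighborhood of the section then becomes a trivial family. The
space of sections is of finite type, and it therefore maps to the
fibers over $0$ and $\infty$ by \'etale Poisson maps.

On a hyperk\"ahler manifold this is the twistor description \cite{HKLR}
of Pleba\'nski's coordinates \cite{Pl}. Verbitsky \cite{Ve} used the
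twistor family to grade the local rings of his singular hyperk\"ahler
varieties, which have smooth normalization; see also \cite{Si}. Our
difficulty is to control a twistor line lying in the singular locus.
For this we adapt the methods of Donaldson and Sun \cite{DS1,DS2}. They
apply here thanks to the recent preprints \cite{XZ,Od,GSS}, together
with \cite{Sz,HS}. We state the results that we use in
\S\ref{s:cones}, and prove Theorem~\ref{t:main} in \S\ref{s:main}.

\subsection{Conventions}

Varieties are over $\bC$, $X^\circ$ is the smooth locus, and
$n=\dim_{\bC}X\geq2$. Differential forms live on the smooth locus. An
action has \emph{weight} $k$ if $\omega$ does. If $k\ne0$ and $\Eu$ is
its Euler field, its \emph{Liouville form} is
$\theta=\frac1k i_{\Eu}\omega$; thus $d\theta=\omega$ and
$i_{\Eu}\theta=0$. On a normal variety, a closed one-form $\alpha$ of
weight $m\ne0$ is the differential of the regular function
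$\frac1m i_{\Eu}\alpha$. In particular, the Liouville forms of two
commuting actions differ by the differential of a regular function.

\section{Canonical cones and their metrics}\label{s:cones}

\subsection{The canonical cone}

\begin{theorem}[Xu--Zhuang, Odaka]\label{t:input}
Let $y$ be a point of a symplectic singularity $X$. Let $v_*$ be the
valuation at $y$ minimizing the normalized volume, scaled to have log
discrepancy $n$, and put $C_y=\Spec\gr_{v_*}\cO_{X,y}$.
\begin{enumerate}
\item[(i)] The filtration defined by $v_*$ depends only on the ring
$\hat\cO_{X,y}$. The bracket induces a bracket of degree $-2$ on
$C_y$, making it a symplectic singularity. There is a filtered Poisson
isomorphism $\hat\cO_{X,y}\cong\hat\cO_{C_y,0}$ which is the identity
on associated graded rings.
\item[(ii)] The degrees occurring in $\cO(C_y)$ are rational. The
smooth locus of $C_y$ has a Ricci-flat K\"ahler cone metric $g$, whose
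dilations are given by the grading, and for which $\omega$ is
parallel. Its radius $r$ is comparable to a continuous homogeneous
function on $C_y$ which is positive off the vertex. One can choose $g$
invariant under the maximal compact subgroup of a given torus of
graded automorphisms rescaling $\omega$.
\end{enumerate}
\end{theorem}

Part (i) is \cite[Theorems 1.1, 1.2 and 6.2]{XZ} together with the
uniqueness of the minimizer, which forces every isomorphism to be
filtered. Part (ii) is proved in \cite{Od}. The rationality is the
quasi-regularity conjectured in \cite[Conjecture 4.11]{NO}; it is
Theorem 1.3 in the expanded version of \cite{Od}.

\begin{lemma}\label{l:equiv}
Let a diagonalizable group $D$ act algebraically on $\hat\cO_{X,y}$,
rescaling the bracket by a character. Then $D$ acts on $C_y$ by graded
automorphisms, and the isomorphism in Theorem~\ref{t:input}.(i) can be
chosen equivariant. If $X$ is a cone with vertex $y$, and $D$ acts on
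$X$ and contains the contracting action, then $X\cong C_y$ as Poisson
$D$-varieties.
\end{lemma}

\begin{proof}
The group $D$ preserves the filtration. We obtain two actions on
$\hat\cO_{C_y,0}$, the graded one and the transported one. They differ
by a cocycle with values in the Poisson automorphisms that are trivial
on $\gr$. This group has a complete filtration whose quotients are the
finite-dimensional spaces of Poisson derivations of a given positive
degree. Since $H^1(D,-)$ vanishes on representations, the two actions
are conjugate by an element of this group. For the last claim, take
the finite vectors of the contracting action on both sides.
\end{proof}

Thus every conical symplectic singularity is a canonical cone, and its
given action commutes with the canonical grading.

\subsection{Regularity of the metric}

Let $X$ be a canonical cone. We may assume that $g$ is hyperk\"ahler,
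with complex structures $I,J,K$ and $\omega=\omega_J+i\omega_K$.
Indeed, write $\operatorname{Re}\omega=g(A\,\cdot,\cdot)$ and
$|A|=(-A^2)^{1/2}$, replace $g$ by $g(|A|\,\cdot,\cdot)$, and put
$J=|A|^{-1}A$. As $A$ is parallel, the Levi-Civita connection and the
properties in Theorem~\ref{t:input}.(ii) are unchanged.

We use the following theorem. The RCD property and the homeomorphism
are proved in \cite{GSS}. The last two assertions are deduced from the
RCD property in \cite{Sz}.

\begin{theorem}[Guo--Song--Sturm, Sz\'ekelyhidi]\label{t:rcd}
Let $Q$ be a klt Fano variety with a K\"ahler-Einstein current with
bounded potentials. The metric completion of $Q^\circ$ is a
noncollapsed RCD space, naturally homeomorphic to $Q$. The metric
dominates a smooth K\"ahler metric, and the volume density at the
singular points is bounded away from $1$.
\end{theorem}

\begin{proposition}\label{p:rough}
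The completion of $(X^\circ,g)$ is a noncollapsed
$\mathrm{RCD}(0,2n)$ space, naturally homeomorphic to $X$. The metric
locally dominates a smooth K\"ahler metric, and the volume density at
the singular points is bounded away from $1$.
\end{proposition}

\begin{proof}
A multiple of the grading defines a faithful $\bC^\times$-action on
$X$. Let $Q=((X\times X)\setminus0)/\bC^\times$ for the diagonal
action. The stabilizers are trivial outside codimension two, so there
is no orbifold divisor. By the usual correspondence between Ricci-flat
cones and their bases, $Q$ is a klt Fano variety, and
$\frac i2\partial\bar\partial\log(r_1^2+r_2^2)$ is a K\"ahler-Einstein
current on it with bounded potentials. Here $r_1,r_2$ are the radii of
the factors.

Choose $x_0\in X^\circ$ with trivial stabilizer and $r(x_0)=1$, and a
small complex hypersurface $D$ through $x_0$ tangent to
$\ker\partial r$. Then $X\times D$ is a chart of $Q$ at $(0,x_0)$. As
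we approach that point, $r_1^2+r_2^2\to1$ and its gradient on
$X^\circ\times D$ tends to zero. So the K\"ahler-Einstein metric is
$(1+o(1))$-bi-Lipschitz to the product of $g$ and a Euclidean metric.

Write $\bar X$ for the completion of $X^\circ$. It follows that
$\bar X\times\bC^{n-1}$ is the tangent cone of $Q$ at $(0,x_0)$. By
Theorem~\ref{t:rcd}, stability of the RCD condition \cite{DG}, and the
splitting theorem \cite{Gi}, $\bar X$ is a noncollapsed
$\mathrm{RCD}(0,2n)$ space. The same comparison transfers the other
assertions from $Q$ to a neighborhood of the vertex of $X$. They hold
everywhere by dilation.
\end{proof}

So $X$ is a rough K\"ahler-Einstein variety in the sense of
\cite[Definition 1.1]{HS}, and balls of radius $\rho$ have volume
comparable to $\rho^{2n}$. We need two consequences.

\begin{enumerate}
\item[(R1)] (\cite{DG}, \cite[Lemma 2.1, Proposition 2.3]{HS}.) Every
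sequence $(X,c_ig,y)$ with $c_i\to\infty$ subconverges, in the pointed
measured Gromov-Hausdorff sense, to a metric cone $W$ which is a
noncollapsed $\mathrm{RCD}(0,2n)$ space. The set $W^\circ$ of points
of density $1$ is open and is a smooth manifold. Its complement has
Hausdorff codimension at least four. The convergence is smooth on
compact subsets of $W^\circ$.
\item[(R2)] (\cite[Lemma 2.7]{HS}.) Let $x$ lie in a fixed bounded
set, let $\rho$ be small, and let $p\ge0$ be an integer with
$p\rho^2\le1$. If $f$ is holomorphic on $B(x,50\rho)$ and
$\phi=|f|e^{-pr^2/2}$, then
\[
\sup_{B(x,\rho)\cap X^\circ}(\phi+\rho|\nabla\phi|)^2
\le C\rho^{-2n}\int_{B(x,50\rho)}\phi^2 .
\]
For $p=0$ this is the usual estimate for harmonic functions on an RCD
space, and it holds with $|\nabla f|$ in place of $|\nabla\phi|$.
\end{enumerate}

In (R1) we pass to a further subsequence so that the parallel tensors
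$I,J,K$ converge. We call $W$, with this hyperk\"ahler structure on
$W^\circ$, a \emph{tangent cone}. The space $X$ is its own tangent
cone at the vertex.

\subsection{The action of the quaternions}

The quaternions $\bH$ act on $TW^\circ$ through $I,J,K$. We identify
$\bC^2$ with $\bH$ by $q=z_0+z_1j$. The complex structure $q^{-1}Iq$
depends only on $\zeta=[q]\in\bP^1$, and we call it $I_\zeta$. For $X$
itself, the next result appears under additional hypotheses in
\cite[Theorem 6.16]{NO}. We need it for tangent cones too.

\begin{proposition}\label{p:quat}
On a tangent cone $W$, the vector fields $\xi_p=p\cdot r\partial_r$,
$p\in\bH$, integrate to a left action of $\bH^\times$ on $W^\circ$.
The subgroup $\Sp(1)$ acts by isometries preserving $r$. A function
$f$ is $I$-holomorphic if and only if $f\circ q$ is
$I_{[q]}$-holomorphic. If such an $f\neq0$ is homogeneous of degree
$m$ in $r$, then $m\in\bZ_{\ge0}$, and $f(qx)$ is a homogeneous
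polynomial of degree $m$ in $(z_0,z_1)$.
\end{proposition}

\begin{proof}
Since $\nabla(r\partial_r)$ is the identity, $\nabla\xi_p=p$. Hence
$[\xi_p,\xi_{p'}]=-\xi_{[p,p']}$, and the Lie derivatives of $g,I,J,K$
are the same as for left multiplication on a quaternionic vector
space. In particular, if $p$ is imaginary of norm one, then $\xi_p$ is
a Killing field of length $r$ which preserves $r$. We must show that
its flow $\varphi_t$ is complete.

Fix $x\in W^\circ$, $T>0$, and a small convex ball $B=B(x,\rho)$ with
$B(x,4\rho)\Subset W^\circ$. For a unit tangent vector $z$ to $B$, let
$\sigma_z:[0,2\rho]\to W^\circ$ be its geodesic. Call $z$ \emph{bad}
if the flow of some point of $\sigma_z$ does not exist on $[0,T]$.
Cover the singular points with $r\le r(x)+3\rho$ by finitely many open
balls $B_i$ of radii $\epsilon_i$, centered at singular points, with
$\sum\epsilon_i^{2n-2}$ as small as we please.

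A flow line can only cease to exist by converging to a singular point.
So for bad $z$ there is a first time $t_z\le T$ at which the moving
segment meets some $\bar B_i$, and $t_z$ is bounded away from zero.
The map $(a,t)\mapsto\varphi_t\sigma_z(a)$ is uniformly Lipschitz on
$[0,2\rho]\times[0,t_z]$. It therefore sends a set of area at least
$c\epsilon_i^2$ into the doubled ball $2B_i$. Both $\varphi_t$ and the
geodesic flow preserve volume. By Fubini's theorem the set of bad
vectors has measure at most
\[
C\sum_i\epsilon_i^{-2}\operatorname{vol}(2B_i)
\le C'\sum_i\epsilon_i^{2n-2}.
\]
So it has measure zero.

Consequently the flow exists up to time $T$ on an open subset of $B$
of full measure. Each $\varphi_t$ is $1$-Lipschitz there, since it
does not increase the distance of a dense set of pairs. Extend it to
$B$ by continuity. Preservation of volume gives
$\operatorname{vol}B(\varphi_tx,\epsilon)\ge
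\operatorname{vol}B(x,\epsilon)$ for small $\epsilon$. Thus
$\varphi_tx$ has density $1$ and lies in $W^\circ$. The path
$t\mapsto\varphi_tx$ is a uniform limit of flow lines, so it is a flow
line. This proves completeness.

As $\bH^\times$ is simply connected, the action exists, and it
transforms $I,J,K$ as in the flat case. The differential of
$q\mapsto qx$ sends $pq$ to $\xi_p(qx)$, so it carries left
multiplication by $i$ to $I$. Hence $q\mapsto f(qx)$ is a homogeneous
holomorphic function on $\bC^2\setminus0$. It is a polynomial by
Hartogs' theorem.
\end{proof}

For $W=X$ the action extends to the completion $X$ of $X^\circ$.

\begin{corollary}\label{c:split}
The grading of a canonical cone $C$ is integral, so it defines an
action $\kappa$ of weight two. There is a graded Poisson splitting
$C=V\times S$, where $V$ is a symplectic vector space and the bracket
of $S$ vanishes at the vertex. It is preserved by all graded
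automorphisms which rescale the bracket.
\end{corollary}

\begin{proof}
Integrality follows from Proposition~\ref{p:quat}. Let $V^*$ be the
degree one part of $\cO(C)$. Suppose that $f\in V^*$ commutes with
$V^*$. Then $\{f,-\}$ has degree $-1$, and its exponential is an
automorphism fixing the vertex. This must preserve the canonical
filtration, so $\{f,-\}=0$ and $f=0$. Thus the bracket is
nondegenerate on $V^*$. The Hamiltonian fields of $V^*$ commute and
are locally nilpotent. They define an action of the vector group $V$
on $C$ which covers the translations of $V$. So $C=V\times S$, where
$\cO(S)$ is the centralizer of $V^*$. It has no elements of degree
one, so its bracket vanishes at the vertex.
\end{proof}

\section{\'Etale Darboux-Weinstein theorems}\label{s:main}

We first state two theorems and deduce Theorem~\ref{t:main} from the
first. We then deduce the first from the second by algebra. The
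analysis is confined to \S\ref{ss:twistor-pf}.

\subsection{Main results}

Let $X$, $y$ and $\mu_\ell$ be as in Theorem~\ref{t:main}. Let
$\theta_X$ be the Liouville form of the given action on $X$, and
$\theta_C$ that of $\kappa$ on $C_y$.

\begin{theorem}\label{t:etale}
There are $\mu_\ell$-equivariant \'etale Poisson maps
$(X,y)\leftarrow(U,s)\to(C_y,0)$, with $U$ irreducible and affine,
such that $\theta_X=\theta_C+df$ on $U$ for some $f\in\cO(U)$.
\end{theorem}

Let $\cO(X)=\bigoplus R_m$ be the canonical grading of $X$. Choose the
metric invariant under the unit circle of the given action. On $\bP^1$
consider the sheaf of algebras
\[
\cR=\bigoplus_{m\ge0}R_m\otimes\cO(-m).
\]
The bracket of $X$ induces an $\cO$-bilinear bracket
$\cR\times\cR\to\cR(-2)$. The map $f\otimes q^{\otimes m}\mapsto
f\circ q$ identifies the fiber $\cR_\zeta$ at $\zeta=[q]$ with an
algebra of $I_\zeta$-holomorphic functions on $X$. Put $0=[1]$,
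$\infty=[j]$ and $w=z_0/z_1$. Then $\cR_0=\cO(X)$. Away from $0$, the
section $q=w+j$ of $\cO(-1)$ identifies $\cR$ with $\cO(X)[w]$, and so
defines a derivation $\partial_w$.

In any space of continuous functions or germs at $y$, let $F^m$ denote
the subspace of those $f$ with
\[
\sup_{B(y,\rho)}|f|=O(\rho^{m-\epsilon})
\quad\text{as $\rho\to0$, for every }\epsilon>0 .
\]
Let $F^m\cR$ be the sheaf of sections of $\cR$ whose value at each
$\zeta$ lies in $F^m\cR_\zeta$.

\begin{theorem}\label{t:twistor}\leavevmode
\begin{enumerate}
\item[(i)] For $m\ge0$ we have
$F^m\cR/F^{m+1}\cR\cong\cO(-m)^{\oplus p_m}$ with $p_m$ finite. The
fiber of $\cR/F^m\cR$ at $\zeta$ is $\cR_\zeta/F^m\cR_\zeta$.
\item[(ii)] In $\cR$ we have $F^aF^b\subseteq F^{a+b}$,
$\{F^a,F^b\}\subseteq F^{a+b-2}(-2)$, and
$\partial_wF^m\subseteq F^{m-1}$.
\item[(iii)] In each fiber, $F^1$ is the maximal ideal of $y$, and the
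ideals $F^m$ define its adic topology.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{t:main}}

Part (i) is contained in Theorem~\ref{t:etale}.

We prove (ii). Normalize $f$ by $f(s)=0$. Both Liouville forms have
weight $k$ under $\mu_\ell$, hence so does $f$. Up to sign, the
Hamiltonian field of $f$ is $\frac1k\Eu_X-\frac12\Eu_\kappa$, which is
nonzero at $s$. So the degree one term $b\in V^*$ of $f$ is nonzero.
Since $b$ has weight $k$, we can choose a $\mu_\ell$-invariant
$a\in V^*$ and a splitting $V=\bA^2\times V'$ such that the form on
$\bA^2$ is $da\wedge db$. Then $\Eu_X(a)$ is nonzero at $s$, and
$\theta_C=\frac12(a\,db-b\,da)+\theta$.

Let $T=\{a=0\}\subset U$ and $u=f|_T$. Then
\begin{equation}\label{e:contact}
\theta_X|_T=du+\theta .
\end{equation}
The hypersurface $T$ is \'etale over $\bA^1_b\times V'\times S$, and
$\partial u/\partial b=1$ at $s$. So $u$ and the projection define a
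map $T\to\bA^1\times V'\times S$ which is \'etale at $s$.

The action map $\bC^\times\times T\to X$ is \'etale at $(1,s)$ as
well. Indeed, the map $\hat\cO_{X,y}\to\hat\cO_{T,s}[\![t-1]\!]$ sends
$a$ to a unit times $t-1$, and is an isomorphism modulo these two
nonzerodivisors. By \eqref{e:contact}, the action map pulls
$\theta_X$ back to $t^k(du+\theta)$. After shrinking $T$ we thus get
equivariant \'etale Poisson maps
\begin{equation}\label{e:roof}
X\longleftarrow\bC^\times\times_{\mu_\ell}T\longrightarrow N,
\end{equation}
which are isomorphisms on the marked orbits $\bC^\times/\mu_\ell$.

A symplectic vector space on which $\mu_\ell$ acts linearly with
weight $k$ on the form has a Darboux basis of eigenvectors, in pairs
of weights $(m,k-m)$. Two facts follow. The action is determined up to
isomorphism by its weights, and it extends to a $\bC^\times$-action of
weight $k$. By the first, $N$ depends only on the invariants listed in
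(ii). Conversely, these are recovered from
$\hat X_{\bC^\times\cdot y}$ by completing at any closed point.
(Changing the point rescales the bracket of $C_y$, and $\kappa$ undoes
this.) This proves (ii).

We turn to (iii). Clearly (b) implies (a). Assume (a), and complete at
$y$. On the leaf factor, $\mu_\ell$ acts linearly in suitable Darboux
coordinates, by Lemma~\ref{l:equiv}. So its action there extends to a
$\bC^\times$-action of weight $k$ fixing the closed point. On $S'$ it
extends by assumption. We obtain such an extension on $\hat X_y$,
hence by functoriality on $C_y$ and on $S$. This is (c).

Assume (c). Extend the action of $\mu_\ell$ on $V'$ too, obtaining an
action $\lambda$ of weight $k$ on $V'\times S$ which commutes with
$\kappa$. Its Liouville form is $\theta_\lambda=\theta+dh$, where $h$
is regular, vanishes at the origin, and has weight $k$ under
$\lambda$. The map
\[
(t,u,x)\longmapsto(t',u',x')=
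\bigl(t^\ell,\ t^k(u-h(x)),\ \lambda(t)x\bigr)
\]
is an isomorphism $N\to\bC^\times\times\bA^1\times V'\times S$. Since
$(t,x)\mapsto\lambda(t)x$ pulls $\theta_\lambda$ back to
$t^k\theta_\lambda$, we find
\[
\omega_N=\frac k\ell\,\frac{dt'}{t'}\wedge du'+\omega_{V'}+\omega_S .
\]
Thus $N\cong N_0\times S$ as $\bC^\times$-Poisson varieties, where
$N_0$ is the leaf through the marked orbit. Restricting \eqref{e:roof}
to leaves shows that $N_0$ is \'etale equivalent to $Y$. \'Etale
equivalence is transitive, by taking fiber products, so (b) follows.

If $\lambda$ is an action as in (c), then
$\lambda(e^{2\pi i\tau/\ell})\kappa(e^{-\pi ik\tau/\ell})$, for
$0\le\tau\le1$, is a path in $G$, which proves (d). Conversely, assume
(d). The element in question has finite order, so it lies in a torus
of the linear algebraic group $G$. Write it as $\exp(2\pi ih)$ for a
rational cocharacter $h$. The one-parameter group
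$\tau\mapsto\kappa(e^{\pi ik\tau})\exp(2\pi i\ell\tau h)$ takes the
value $\gamma$ at $\tau=1/\ell$, so it is trivial at $\tau=1$. It
therefore defines an action as in (c).

For (iv), use the \'etale maps from $\bC^\times\times T$ to $X$ and to
$\bC^\times\times\bA^1\times V'\times S$, without dividing by
$\mu_\ell$. Then repeat the proof that (c) implies (b), with
$\lambda=\kappa^{k/2}$ and $t'=t$.

Finally, suppose that $X$ is not conical. Replace $U$ by the formal
scheme $\hat X_y$, identified equivariantly with the completion of
$C_y$ by Lemma~\ref{l:equiv}. Poisson vector fields on the formal
slice are Hamiltonian \cite[\S3.1]{Sch}, hence so are those on
$\hat X_y$. Applying this to $\frac1k\Eu_X-\frac12\Eu_\kappa$ gives a
formal function $f$. The rest of the proof is unchanged. \qed

\subsection{Proof of Theorem \ref{t:etale}}

We assume Theorem~\ref{t:twistor}, and write $F^m$ for $F^m\cR$.

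\emph{The blowup.} Inside the sheaf of sections of $\cR$ with poles at
$\infty$, put
\[
\cB^j=\sum_{m\ge j}F^m(m\cdot\infty)\quad(j\geq0),\qquad \cB=\cB^0 .
\]
Identify $\cO(-2)$ with $\cO(-2\cdot\infty)$ using $z_0^2$. By
Theorem~\ref{t:twistor}.(ii), $\cB$ is a sheaf of Poisson
$\cO$-algebras, with $\cB^a\cB^b\subseteq\cB^{a+b}$ and
$\{\cB^a,\cB^b\}\subseteq\cB^{a+b-2}$, where $\cB^j=\cB$ for $j<0$.
Its fiber at $0$ is the Poisson algebra $\cO(X)$. Since $F^j/F^{j+1}$
is torsion-free,
\[
\cB^j/\cB^{j+1}=(F^j/F^{j+1})(j\cdot\infty)\cong\cO^{\oplus p_j}.
\]
As $H^1(\bP^1,\cO)=0$, it follows that
\begin{equation}\label{e:trivial}
\cB/\cB^j=B_j\otimes\cO,\qquad B_j:=H^0(\bP^1,\cB/\cB^j).
\end{equation}
Let $B=\varprojlim B_j$, a Poisson algebra. By
Theorem~\ref{t:twistor}.(iii), evaluation at $0$ is a Poisson
isomorphism $B\cong\hat\cO_{X,y}$.

Now consider the graded algebra
$A=\bigoplus_m w^{-m}F^m/w^{-m}(F^{m+1}+wF^m)$, formed with stalks at
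$\infty$. It surjects onto the fiber of $\cB$ at $\infty$. The induced
surjections from $A/A_{\ge j}$ to the fibers of $\cB/\cB^j$ are
isomorphisms, since the dimensions agree. So the fiber of $\cB$ is
$A$, its bracket has degree $-2$, and $B_j\cong A/A_{\ge j}$. The
embedding dimensions of the $B_j$ are bounded by that of $X$ at $y$.
Hence $A$ is finitely generated. Put $C=\Spec A$. Evaluation at
$\infty$ is a Poisson isomorphism $B\cong\hat\cO_{C,0}$.

\emph{The space of sections.} Choose homogeneous generators of
$\cO(X)$. An algebra map $\sigma:\cR\to\cO_{\bP^1}$ is a tuple of
binary forms, of the degrees of the generators, satisfying the
relations of $\cO(X)$. These maps thus form an affine scheme of finite
type. Let $M$ be the closed subscheme defined by
\[
\sigma(F^m)\subseteq\cO(-m\cdot\infty)\quad\text{for all }m .
\]
It represents the functor of algebra maps $\cB\to\cO_{\bP^1}$. So we
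have evaluation morphisms $e_0:M\to X$ and $e_\infty:M\to C$.
Evaluation of functions at $y$ is a point $s\in M$, with $e_0(s)=y$
and $e_\infty(s)=0$.

Let $\Lambda$ be a local Artin $\bC$-algebra, and let
$\sigma:\cB\to\Lambda\otimes\cO$ be a deformation of $s$. By
Theorem~\ref{t:twistor}.(iii), for each $\zeta$ the map $\sigma$ kills
some $F^m\cR_\zeta$. Since $\bP^1$ is uncountable, one $m$ works for
infinitely many $\zeta$. Then $\sigma(F^m)=0$, so $\sigma(\cB^m)=0$.
By \eqref{e:trivial}, the set of deformations of $s$ is therefore
$\varinjlim\Hom(B_j,\Lambda)$. In other words $\hat\cO_{M,s}=B$, and
$e_0$ and $e_\infty$ are \'etale at $s$.

Let $U$ be an irreducible affine neighborhood of $s$ on which both
maps are \'etale. The two brackets pulled back to $U$ agree, since
they agree on $B\supset\cO(U)$. In particular $C$ is a symplectic
singularity near its vertex, and hence everywhere.

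\emph{Equivariance.} Let $\gamma$ generate $\mu_\ell$. It is a
holomorphic isometry of $X$ multiplying $\omega$ by $c^2$, for some
$c\in\bC^\times\subset\bH^\times$ of norm one. So $\gamma=c\gamma_0$,
where $\gamma_0$ preserves $g,I,J,K,r$ and thus commutes with
$\bH^\times$. We have
$(f\circ q)\circ\gamma=(f\circ\gamma_0)\circ(qc)$. Hence pullback of
functions by $\gamma$ is an algebraic automorphism of $\cR$. It covers
the rotation $[q]\mapsto[qc]$, which fixes $0$ and $\infty$. It
preserves the $F^m$, since $\gamma$ is an isometry fixing $y$. So
$\mu_\ell$ acts on $M$ fixing $s$, it acts on $C$ preserving the
grading, and $e_0,e_\infty$ are equivariant. We may take $U$ to be
stable. By Lemma~\ref{l:equiv} for $\mu_\ell\times\bC^\times$, the
cone $C$ is equivariantly isomorphic to the canonical cone of its
vertex, which is $C_y$. The grading of $A$ then commutes with
$\kappa$.

\emph{The Liouville forms.} The derivation $\delta=w\partial_w$
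extends over $0$, and acts on $\cR_0$ as $-\Eu'$, where $\Eu'$ is the
Euler field of the canonical grading of $X$. This is because the frame
$1+w^{-1}j$ of $\cO(-1)$ at $0$ is $w^{-1}$ times the frame $w+j$. For
$f\in F^m$ near $\infty$ we have
\[
\delta(w^{-m}f)=-m\,w^{-m}f+w^{-(m-1)}\partial_wf .
\]
By Theorem~\ref{t:twistor}.(ii), $\delta$ preserves $\cB$ and maps
$\cB^j$ to $\cB^{j-1}$. It acts on $A$ as $-\Eu_A+\eta$, with $\eta$ a
derivation of degree $-1$. It also acts on $B$, compatibly with
evaluation at $0$ and at $\infty$. Therefore
\[
\Eu'=\Eu_A-\eta\quad\text{on }U .
\]
So the Liouville forms of $\Eu'$ and $\Eu_A$ differ by the pullback of
$\frac12i_\eta\omega$. This is a closed form of weight one on $C$, so
it is the differential of a regular function. Finally, $\Eu'$ commutes
with the given action on $X$, and $\Eu_A$ commutes with $\kappa$ on
$C_y$. Hence $\theta_X-\theta_C\in d\cO(U)$. \qed

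\subsection{Proof of Theorem \ref{t:twistor}}\label{ss:twistor-pf}

Let $\cO_\zeta$ be the ring of $I_\zeta$-holomorphic germs at $y$, and
$\fm_\zeta$ its maximal ideal. An element of $\Sp(1)$ identifies
$(X,I_\zeta,g,r)$ with $(X,I,g,r)$, so (R2) holds uniformly in
$\zeta$. In particular, holomorphic germs are Lipschitz. Hence
$F^1\cO_\zeta=\fm_\zeta$ and $F^m\cO_\zeta\supseteq\fm_\zeta^m$.

Let $B_\nu=B(y,2^{-\nu})$, and let $\|f\|_\nu^2$ be the average of
$|f|^2$ over $B_\nu$. By (R2), holomorphic functions $f_\nu$ on
$B_\nu$ with $\|f_\nu\|_\nu$ bounded subconverge, locally uniformly,
to a function on the unit ball of a tangent cone $W$. The limit is
holomorphic on $W^\circ$. This remains true if the complex structures
$I_{\zeta_\nu}$ vary and converge. The next two lemmas follow
\cite[\S3]{DS2} and \cite[\S3]{DS1}, respectively.

\begin{lemma}\label{l:three}
For $d\in\bR\setminus\bZ$ there is $\nu(d)$ with the following
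property. If $\nu\ge\nu(d)$, $f$ is $I_\zeta$-holomorphic on $B_\nu$
for some $\zeta$, and $0<\|f\|_\nu\le2^d\|f\|_{\nu+1}$, then
$\|f\|_{\nu+1}<2^d\|f\|_{\nu+2}$.
\end{lemma}

\begin{proof}
Otherwise take counterexamples with $\nu\to\infty$ and
$\|f\|_{\nu+1}=1$, and pass to a limit $f$ on the unit ball of a
tangent cone, holomorphic for some $I_\zeta$. By
Proposition~\ref{p:quat}, the field $I_\zeta r\partial_r$ generates a
circle action. The Fourier components of $f$ are orthogonal on each
ball about the vertex, and are homogeneous of integer degrees. So the
average of $|f|^2$ over the ball of radius $\rho$ is
$\sum_{m\in\bZ}c_m(2\rho)^{2m}$, with $c_m\ge0$. Our assumptions give
$\sum c_m=1$, $\sum c_m4^{m-d}\le1$ and $\sum c_m4^{d-m}\le1$. This is
impossible, since $4^{m-d}+4^{d-m}>2$.
\end{proof}

For a nonzero germ $f\in\cO_\zeta$ put
$\tau_\nu(f)=\log_2(\|f\|_\nu/\|f\|_{\nu+1})$. By the lemma,
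$\tau_\nu(f)$ converges to some $v(f)\in\bZ_{\ge0}\cup\{\infty\}$. By
(R2), $f\in F^m$ if and only if $v(f)\ge m$.

Fix a subsequence along which $(X,4^\nu g,y)$ converges to a tangent
cone $W$, with radius $r_W$. Let $P_m(\zeta)$ be the space of
$I_\zeta$-holomorphic functions on $W^\circ$ which are homogeneous of
degree $m$ and bounded on the unit ball. By Proposition~\ref{p:quat},
$P_m([q])=P_m(0)\circ q$. So $p_m:=\dim P_m(\zeta)$ does not depend on
$\zeta$.

\begin{lemma}\label{l:horm}
For all $m$ and $\zeta$ we have
$p_0+\dots+p_m\le\dim\cO_\zeta/F^{m+1}\cO_\zeta$.
\end{lemma}

\begin{proof}
We use the complex structure $I_\zeta$ throughout. Let $P$ be a
finite-dimensional graded subspace of $\bigoplus_{j\le m}P_j(\zeta)$
containing $1$. We will embed $P$ in $\cO_\zeta/F^{m+1}\cO_\zeta$.

Fix a small $\epsilon>0$. The singular set of the link $\{r_W=1\}$ has
codimension at least four. So there is a smooth function $\chi_0$ with
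values in $[0,1]$, compactly supported in the regular part of the
link, equal to $1$ outside the $\epsilon$-neighborhood of the singular
set, and with $\int|\nabla\chi_0|^2<\epsilon$. Let $\Omega$ be a
compact smooth domain in the regular part whose interior contains the
support. By Dirichlet's approximation theorem there is an integer
$a_0$ with the following property. Every class in $H^1(\Omega,\bR)$
has a multiple by some $a\in\{1,\dots,a_0\}$ which is congruent,
modulo $2\pi H^1(\Omega,\bZ)$, to the class of a closed form of sup
norm less than $\epsilon$.

Let $\Omega'$ be the part of the cone over $\Omega$ where
$\epsilon a_0^{-1/2}\le r_W\le1/\epsilon$. For large $\nu$ we use (R1)
to regard a neighborhood of $\Omega'$ as a subset of $X^\circ$. On it
put
\[
h=\tfrac12(4^\nu r^2-r_W^2),\qquad
\alpha=i(\bar\partial-\partial)h,
\]
using the complex structure of $X$. The two terms of $h$ are
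potentials for the two K\"ahler forms, so $d\alpha\to0$ smoothly as
$\nu\to\infty$. Hence on $\Omega'$ the form $\alpha$ is the sum of a
closed form and a form tending to zero. For some $a\le a_0$ we can
thus write $a\alpha=d\vartheta+\beta$, with
$\vartheta:\Omega'\to\bR/2\pi\bZ$ and $|\beta|\le2\epsilon/r_W$. Put
$\psi=\exp(ah+i\vartheta)$. Then $d\log\psi=2a\,\partial h-i\beta$.

Now put $p=4^\nu a$ and give $X$ the metric $pg$. Multiply the metric
of $W$ by $a$ as well, and identify the result with $W$ by a dilation.
On the part of the cone over $\Omega$ where
$\epsilon\le r_W\le1/\epsilon$, we then have
\[
|\psi|^2e^{-pr^2}=e^{-r_W^2},\qquad
|\bar\partial\log\psi|\le2\epsilon/r_W .
\]
Let $\chi$ be the product of $\chi_0$ and a radial cutoff supported in
$(\epsilon,1/\epsilon)$, equal to $1$ on
$[2\epsilon,1/(2\epsilon)]$, with derivative $O(1/r_W)$. Let
$\epsilon\to0$, with $\nu\to\infty$ sufficiently fast. Then
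$(X,pg,y)\to W$. Each $f\in P$ is $O((1+r_W)^m)$, and $r_W^{-2}$ is
integrable at the vertex. Therefore
\[
\int_{X^\circ}|\bar\partial(\chi\psi f)|^2e^{-pr^2}\longrightarrow0 .
\]
The quasiprojective manifold $X^\circ$ admits a complete K\"ahler
metric, $pg$ is Ricci-flat, and $i\partial\bar\partial(pr^2)$ is twice
the K\"ahler form of $pg$. By the H\"ormander estimate \cite{De},
there are holomorphic functions $\tilde f$ on $X^\circ$, depending
linearly on $f$, with
\begin{equation}\label{e:horm}
\int_{X^\circ}|\tilde f-\chi\psi f|^2e^{-pr^2}\longrightarrow0 .
\end{equation}
They extend to $X$ by normality.

By (R2), the functions $|\tilde f|e^{-pr^2/2}$ are uniformly bounded
and uniformly Lipschitz on the ball of radius $3$ about $y$ for the
metric $pg$. By \eqref{e:horm} and the density of $W^\circ$, the one
with $f=1$ converges uniformly to $e^{-r_W^2/2}$. So the quotients
$f'=\tilde f/\tilde1$ are holomorphic and uniformly bounded on the
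ball of radius $2$. By \eqref{e:horm} they converge to $f$ in measure,
and hence in $L^2$.

Choose $\nu'$ with $\frac12<2^{-\nu'}\sqrt p\le1$. For $f\in P$,
halving the radius of a ball about the vertex divides the average of
$|f|^2$ by at most $4^m$. So, far enough along our sequence,
$0<\|f'\|_{\nu'}\le2^{m+1/2}\|f'\|_{\nu'+1}$ for all nonzero $f\in P$.
By Lemma~\ref{l:three}, $v(f')\le m$. Thus $f\mapsto f'$ is the
required embedding.
\end{proof}

We now prove part (i) of the theorem. Fix $m$. Choose $m'$ so large
that $\bigoplus_{j\le m'}R_j$ surjects onto $\cO_{X,x}/\fm_x^{m+1}$
for every $x$, and put $\cV=\bigoplus_{j\le m'}R_j\otimes\cO(-j)$. By
Proposition~\ref{p:quat}, the fibers of $\cV$ span a
finite-dimensional space $L$ of continuous functions on $X$, and $\cV$
is an algebraic subbundle of $L\otimes\cO$. In the same way, since
$p_m<\infty$ by Lemma~\ref{l:horm}, the spaces $P_m(\zeta)$ form a
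subbundle
\[
\cP_m\cong P_m(0)\otimes\cO(-m)
\]
of a trivial bundle of functions on $W^\circ$.

\emph{Uniform convergence.} Let $\Sigma$ be a compact set of nonzero
vectors in the total space of $\cV$, all with $v(f)=m$. We claim that
$\tau_\nu\to m$ uniformly on $\Sigma$. Let $0<\epsilon<1$. By
Lemma~\ref{l:three}, $\tau_\nu>m-\epsilon$ on $\Sigma$ for all
$\nu\ge\nu(m-\epsilon)$. The sets $\{\tau_\nu<m+\epsilon\}$, for
$\nu\ge\nu(m+\epsilon)$, are open and increasing, and they cover
$\Sigma$. This proves the claim. It has the following consequence.
\begin{enumerate}
\item[$(*)$] If $f_\nu\in\Sigma$ lies over $\zeta_\nu\to\zeta$, then
$f_\nu/\|f_\nu\|_\nu$ subconverges, uniformly on bounded sets, to a
unit vector in $P_m(\zeta)$.
\end{enumerate}
Indeed, the claim bounds these functions on every rescaled ball. The
mean square of a limit on the ball of radius $2^j$ is $4^{jm}$ for all
$j\in\bZ$, so it has a single Fourier component, of degree $m$.

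\emph{The rank.} Apply $(*)$ to $\|\cdot\|_\nu$-orthonormal bases of a
complement to $F^{m+1}\cV_\zeta$ in $F^m\cV_\zeta$. The limits are
orthonormal, so $\dim F^m\cO_\zeta/F^{m+1}\cO_\zeta\le p_m$. This
holds for every $m$, so Lemma~\ref{l:horm} forces equality for all $m$
and $\zeta$. Hence, for $j\le m+1$, the map
$\cV\to(L/F^jL)\otimes\cO$ has constant rank. Its kernel $F^j\cV$ is a
subbundle with fibers $F^j\cV_\zeta$. The quotient does not change as
$m'$ grows, so it equals $\cR/F^j\cR$. This gives the assertion about
fibers. It also shows that $\cG=F^m\cR/F^{m+1}\cR$ is a subbundle of
$(F^mL/F^{m+1}L)\otimes\cO$ of rank $p_m$. For $m=0$ it is $\cO$, so
assume $m\geq1$.

\emph{The degree.} Let $E$ be a continuous complement to $F^{m+1}\cV$
in $F^m\cV$, so that $E\cong\cG$ as topological bundles. Choose a
compact domain $\Omega''\subset W^\circ$ such that the span of all the
$P_m(\zeta)$ injects into $L^2(\Omega'')$. For large $\nu$, define a
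continuous bundle map $E\to\cP_m$ by pulling functions back to
$\Omega''$ and projecting orthogonally to $P_m(\zeta)$. Apply $(*)$ to
the sphere bundle of $E$. It shows that this map is injective on every
fiber once $\nu$ is large. The ranks agree, so
\[
\deg\cG=\deg\cP_m=-mp_m .
\]

\emph{The splitting type.} It remains to show that $\cG(m-1)$ has no
nonzero section. Then every summand of $\cG$ has degree at most $-m$,
and so exactly $-m$. Such a section lifts to a homogeneous polynomial
$\sigma(q)$ of degree $m-1$ with coefficients in $F^mL$. We can write
$\sigma(q)=\sigma'(q)+\sigma''(q)$, with $\sigma'(q)\in E_{[q]}$ not
always zero and $\sigma''(q)\in F^{m+1}L$. Put
$c_\nu=\max_{|q|=1}\|\sigma(q)\|_\nu$. Then
$c_\nu\ge2^{-\nu(m+1/2)}$ for large $\nu$. So $\sigma''(q)/c_\nu\to0$
on rescaled balls.

By $(*)$, for each $q$ the functions $\sigma(q)/c_\nu$ subconverge to
an element of $P_m([q])$. Finitely many values determine the
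coefficients of $\sigma$. So a subsequence of $\sigma/c_\nu$ converges
to a homogeneous polynomial of degree $m-1$, which is nonzero by the
choice of $c_\nu$. It is a section of
$\cP_m(m-1)\cong\cO(-1)^{\oplus p_m}$, a contradiction. This proves
(i).

The inclusions in (ii) can be checked on fibers. The first is clear.
The second follows from (R2) and the bound
$|\{f,h\}|\le C|\nabla f||\nabla h|$, which holds because $\omega$ is
parallel. For the third, write a local section of $F^m\cR$ as a family
$f_w\in\cO(X)$. Put $q=w+j$ and $\phi_w=f_w\circ q$. For suitable $L$
we have $\phi_w\in F^mL$ for all $w$, so $d\phi_w/dw\in F^mL$. The
chain rule gives
\[
d\phi_w/dw=(\partial_wf_w)\circ q+\xi_{q^{-1}}(\phi_w).
\]
The vector field $\xi_{q^{-1}}$ is bounded near $y$, so the last term
lies in $F^{m-1}$ by (R2). Hence so does $(\partial_wf_w)\circ q$.

For (iii), it remains to show that $\mathfrak a=F^m\cO_\zeta$ lies in
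a large power of $\fm_\zeta$ when $m$ is large. Let $f_1,\dots,f_N$
generate this $\fm_\zeta$-primary ideal. If $c>n/m$, the integral of
$(\sum|f_i|^2)^{-c}$ over $B(y,\rho)$ does not tend to zero with
$\rho$, since the ball has volume comparable to $\rho^{2n}$. So this
function is not locally integrable. The volume form is a constant
multiple of the squared modulus of a generator of the canonical sheaf.
Therefore the log canonical threshold of $\mathfrak a$ is at most
$n/m$. That is, some divisor $D$ over $y$ satisfies
$\ord_D\mathfrak a\ge mA(D)/n$, where $A(D)$ is its log discrepancy.

On a klt singularity, Li's Izumi inequality \cite{Li} states that
$\ord_D\le C\,A(D)\ord_{\fm}$ for all divisors $D$ over the point,
with $C$ independent of $D$. We conclude that
$\mathfrak a\subseteq\fm_\zeta^{\lceil m/(Cn)\rceil}$. \qed

\section{Finite linear quotients}\label{s:flq}

Two examples show that Theorem~\ref{t:main} is sharp. We use the fact
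that the canonical grading of a linear quotient is the grading by
polynomial degree \cite{LX}.

\begin{example}
The hypothesis on the slice in Schedler's product theorem cannot be
dropped when $k$ is odd. The simple group $\Gamma=\mathrm{PSU}_3(3)$
has an irreducible symplectic representation $\bC^6$ \cite{Atlas}. Let
\[
X=(\bC^2\times\bC^6)/(\Gamma\times\{\pm1\}),
\]
where $\Gamma$ acts on the second factor and $-1$ acts on both. Grade
$\cO(X)$ by half the polynomial degree, so that $k=1$. Let $y$ be the
image of $(v,0)$ with $v\ne0$. Then $\ell=1$ and $S=\bC^6/\Gamma$.

The Lie algebra of $G$ consists of the Hamiltonian fields of invariant
quadratic forms on $\bC^6$. By Schur's lemma there are none, so $G$ is
finite. The element in Theorem~\ref{t:main}.(iii)(d) is $\kappa(-1)$,
which is nontrivial because $-1\notin\Gamma$. Hence
$\hat X_{\bC^\times\cdot y}$ is not a $\bC^\times$-Poisson product of
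$\hat Y_{\bC^\times\cdot y}$ with any slice, whatever action is put on
the slice.
\end{example}

\begin{example}
The maps in Theorem~\ref{t:main}.(i) cannot both be open embeddings in
general, even at a smooth point. Saltman \cite{Sa} found finite groups
$\Gamma$ with a faithful representation $E$ such that $E/\Gamma$ is
not stably rational. The symplectic cone $X=(E\oplus E^*)/\Gamma$ is
birational to a vector bundle over an open subset of $E/\Gamma$. So it
is not rational, and no nonempty open subset of $X$ is isomorphic to
an open subset of a vector space.
\end{example}

\end{document}
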